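\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Exact Decoupled Anisotropic Stars in $f(R,T,R_{\rho\eta}T^{\rho\eta})$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct anisotropic stars that solve the full
field equations of the model $R+\alpha R_{\rho\eta}T^{\rho\eta}$
through minimal geometric deformation. Both sectors are solved
exactly, including the deformation of the correction terms. We first
find a sharp condition for an isotropic seed to exist. If the fluid
has polytropic index $n\geq3$ at the surface, every finite star of
general relativity continues to a regular star for small $\alpha$ of
either sign. If $n<3$, there is no star for any $\alpha\neq0$. We
then deform the seeds by a pressure-like constraint. For an
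infinite-dimensional class of equations of state, we prove the energy
conditions, causality, the cracking criterion and the bound on the
adiabatic index on an explicit interval of the decoupling parameter.
This interval is optimal at low compactness, where it tends to
$(0,\frac12)$. The examples reach the compactness of 4U 1820-30. We
also show that the density-like constraint is incompatible with a
vacuum exterior.
\end{abstract}
{\bf Keywords:} $f(R,T,R_{\rho\eta}T^{\rho\eta})$ gravity;
Gravitational decoupling; Anisotropy; Polytropes.\\
{\bf PACS:} 04.50.Kd; 04.40.Dg; 04.20.Jb.

\section{Introduction}

General relativity (GR) accounts for the accelerated expansion of the
universe only with the help of a cosmological constant or a dark
component. This has motivated many modifications of the
Einstein-Hilbert action, of which $f(R)$ gravity is the simplest
\cite{SF}. Bertolami et al. \cite{Ber} coupled the curvature to the
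matter Lagrangian, and Harko et al. \cite{Har} coupled it to the
trace $T$ of the energy-momentum tensor (EMT). Haghani et al.
\cite{Hag} and Odintsov and S\'{a}ez-G\'{o}mez \cite{OS} included the
invariant $Q=R_{\rho\eta}T^{\rho\eta}$, which leads to $f(R,T,Q)$
theory. Ayuso et al. \cite{Ayu} examined its consistency for scalar
and vector fields. Sharif and Waseem studied compact stars with a
prescribed metric \cite{SW1} and anisotropic polytropes \cite{SW2} in
this framework.

The field equations of this theory contain second derivatives of the
matter variables. Such terms are known to matter at the surface of a
star. Barausse et al. \cite{BSM} found curvature singularities in
Palatini $f(R)$ gravity for polytropic exponents between $\frac32$
and $2$. Pani and Sotiriou \cite{PS} found them in Eddington-inspired
Born-Infeld gravity for exponents above $\frac32$.

Gravitational decoupling through minimal geometric deformation (MGD)
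was formulated by Ovalle \cite{Ov}. Ovalle et al. \cite{Ov2}
introduced the pressure-like and density-like constraints which turn
an isotropic solution of GR into an anisotropic one. Las Heras and
Le\'{o}n \cite{LL} applied the method to the Finch-Skea solution and
restricted the parameters through conditions at the center. Pradhan
et al. \cite{Pra} recently obtained closed-form deformations for a
family of seeds in GR.

Naseer and Sharif \cite{NS} applied MGD to the Krori-Barua metric in
the model $R+\alpha Q$. They obtained two anisotropic configurations
and found them viable and stable by graphical analysis, for
$\alpha=-0.3$ and the data of 4U 1820-30. The extended deformation
was treated similarly in \cite{SN}. Three points remain open in these
works. The angular equation of the isotropic sector is not imposed.
The correction terms depend on the deformed metric function, but are
kept in the undeformed sector. Finally, the Krori-Barua density does
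not vanish at the boundary, where the field equations differentiate
it twice. Thus these works do not establish that the theory has
decoupled stars.

This paper proves that it does. We determine which polytropic
envelopes admit an isotropic seed (Theorems 1 and 2), deform the
seeds exactly, and prove all the viability and stability criteria of
\cite{NS} for a whole class of equations of state (Theorems 3 and 4).
To our knowledge, these are the first decoupled stars of the theory
for which all the field equations, including those at the surface,
are shown to hold. The paper is organized as follows. Section 2 gives
the field equations, and section 3 splits them into two sectors.
Section 4 solves the isotropic sector. The anisotropic solutions and
their physical properties are obtained in section 5. The last section
summarizes the results and their limitations.

\section{The $f(R,T,Q)$ Theory}

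We consider the action
\begin{equation}\label{act}
S=\int\left[\frac{R+\alpha Q}{16\pi}+\mathcal{L}_m
+\sigma\mathcal{L}_\Theta\right]\sqrt{-g}\,d^4x,
\end{equation}
where $\alpha$ is the coupling constant, $\sigma$ is the decoupling
parameter and $\mathcal{L}_\Theta$ describes an additional source
$\Theta_{\rho\eta}$. As in \cite{Hag,SN}, we take
$\mathcal{L}_m=-\mu$ and omit its second derivative with respect to
the metric. The field equations (Eq.(3) of \cite{Hag} with the
additional source) are
\begin{align}\nonumber
&(1+\alpha\mu)G_{\rho\eta}+\alpha\Big[\tfrac12\Box T_{\rho\eta}
+\tfrac12g_{\rho\eta}\big(\nabla_\beta\nabla_\gamma T^{\beta\gamma}-Q\big)
-\nabla_\beta\nabla_{(\rho}T^\beta_{\eta)}\\\label{fe}
&\qquad+2R_{\beta(\rho}T^\beta_{\eta)}-\tfrac12RT_{\rho\eta}\Big]
=8\pi\left(T_{\rho\eta}+\sigma\Theta_{\rho\eta}\right).
\end{align}
The EMT is that of a perfect fluid, $T_{\rho\eta}=hu_\rho
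u_\eta+Pg_{\rho\eta}$ with $h=\mu+P$. The geometry is
\begin{equation}\label{met}
ds^2=-e^\nu dt^2+\frac{dr^2}{\xi}+r^2d\Omega^2
=-e^\nu dt^2+d\ell^2+r^2d\Omega^2.
\end{equation}
A prime denotes $d/dr$ and a dot denotes $d/d\ell$. In terms of
$k=\dot r/r$ and $a=\dot\nu/2$, the Einstein tensor has the
components
\begin{align}\nonumber
G_0&\equiv-G^0_0=r^{-2}-3k^2-2\dot k,\qquad
G_1\equiv G^1_1=k^2+2ak-r^{-2},\\\label{G}
G_2&\equiv G^2_2=\dot k+\dot a+k^2+a^2+ak.
\end{align}

We introduce the functions
\begin{equation}
F=1+\alpha P,\qquad H=1+\alpha(\mu+2P),\qquad w=\alpha(\mu-P).
\end{equation}
It is shown in Appendix \textbf{A} that Eq.\eqref{fe} reduces to
\begin{align}\label{e0}
\mathcal{E}_0&\equiv FG_0+\tfrac12\ddot w+k\dot w-8\pi\mu
=-8\pi\sigma\Theta^0_0,\\\label{e1}
\mathcal{E}_1&\equiv HG_1+2k\dot F-\tfrac12a\dot w-8\pi P
=8\pi\sigma\Theta^1_1,\\\label{e2}
\mathcal{E}_2&\equiv HG_2+\ddot F+(k+2a)\dot F+\tfrac12a\dot w-8\pi P
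=8\pi\sigma\Theta^2_2.
\end{align}
The left sides satisfy the identity
\begin{equation}\label{bi}
\dot{\mathcal{E}}_1+a(\mathcal{E}_0+\mathcal{E}_1)
+2k(\mathcal{E}_1-\mathcal{E}_2)=-\mathcal{H},
\end{equation}
where
\begin{equation}\label{hyd}
\mathcal{H}=8\pi(\dot P+ah)+\alpha ahG_0+\dot F(G_0-2G_1)
+\tfrac14\dot w(G_0-3G_1+2G_2).
\end{equation}
For $\sigma=0$, the equation $\mathcal{H}=0$ generalizes the
Tolman-Oppenheimer-Volkoff (TOV) equation. The total density and
pressures are
\begin{equation}\label{tot}
\bar\mu=\mu-\sigma\Theta^0_0,\qquad \bar P_r=P+\sigma\Theta^1_1,
\qquad \bar P_\bot=P+\sigma\Theta^2_2.
\end{equation}
The effective variables of \cite{NS} correspond to these quantities
divided by $1+\alpha\mu$.

\section{Gravitational Decoupling}

Since $d/d\ell=\sqrt\xi\,d/dr$, Eqs.\eqref{e0}-\eqref{e2} can be
written as
\begin{equation}\label{aff}
\frac{F}{r^2}-\mathcal{O}_0[\xi]=8\pi\bar\mu,\qquad
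\frac{J\xi-H}{r^2}=8\pi\bar P_r,\qquad
\mathcal{O}_2[\xi]=8\pi\bar P_\bot,
\end{equation}
where
\begin{align*}
\mathcal{O}_0[\xi]&=\Big(\frac Fr-\frac{w'}4\Big)\xi'
+\Big(\frac F{r^2}-\frac{w'}r-\frac{w''}2\Big)\xi,\\
J&=H(1+r\nu')+2rF'-\tfrac14r^2\nu'w',\\
\mathcal{O}_2[\xi]&=\Big[\frac H4\Big(\nu'+\frac2r\Big)+\frac{F'}2\Big]\xi'
+\Big[\frac H4\Big(2\nu''+\nu'^2+\frac{2\nu'}r\Big)\\
&\quad+F''+\Big(\nu'+\frac1r\Big)F'+\frac{\nu'w'}4\Big]\xi.
\end{align*}
These equations are affine in $\xi$ when $\nu,\mu,P$ are held fixed.
Consequently, the deformation $\xi\rightarrow\bar\xi=\xi+\sigma t^*$
splits them without any approximation. The first set is
\begin{equation}\label{iso}
\mathcal{E}_0=\mathcal{E}_1=\mathcal{E}_2=0
\end{equation}
for the seed $(\nu,\xi,\mu,P)$, and the second set is
\begin{equation}\label{sec}
8\pi\Theta^0_0=\mathcal{O}_0[t^*],\qquad
8\pi\Theta^1_1=\frac{Jt^*}{r^2},\qquad
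8\pi\Theta^2_2=\mathcal{O}_2[t^*].
\end{equation}
Unlike the second set in \cite{NS}, Eq.\eqref{sec} depends on
$\alpha$ and on the matter variables of the seed.

Outside the matter, Eq.\eqref{fe} is the vacuum Einstein equation. We
therefore match at $r=\mathcal{R}$ to the Schwarzschild metric of mass
$M$, with $0<2M<\mathcal{R}$. The Darmois conditions are not
sufficient for this purpose. If $w$ jumps at the surface while the
metric remains Lipschitz, then $\ddot w$ in Eq.\eqref{e0} contains the
derivative of a delta function, which no other term can cancel. A
fluid with $P=0$ and $\mu\neq0$ at the boundary is thus excluded. We
require the field equations to hold across the surface as well.

\section{Isotropic Solutions}

In this section we take $\sigma=0$ and $\alpha\neq0$.

\subsection{A Necessary Condition at the Surface}

Let the equation of state $P=P(\mu)\geq0$ be continuously
differentiable with $P(0)=0$. We use a weak notion of a star, which
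allows the curvature to be singular at the surface $\ell=\ell_*$. We
only assume that $r,\nu,\mu$ are Lipschitz functions of $\ell$ near
$\ell_*$, that $\mu>0$ just inside, that the exterior is the above
Schwarzschild vacuum, and that Eq.\eqref{iso} holds in the sense of
distributions. Define
\begin{equation}
K=\limsup_{\mu\rightarrow0}\frac{P}{\mu^{4/3}},\qquad
\kappa=\frac{M}{\mathcal{R}^2\sqrt{1-2M/\mathcal{R}}},
\end{equation}
so that $\kappa$ is the exterior value of $a$ at the surface. Suppose
that $K<\infty$. Then $dP/d\mu\rightarrow0$ as $\mu\rightarrow0$.

We absorb the second derivatives of the matter variables, much as the
auxiliary metric does in \cite{BSM,PS}, by setting
\begin{equation*}
U=\frac{\dot w}{4F},\quad V=\frac{\dot F}{H},\quad \tilde k=k-U,\quad
Z=k+a+V,\quad \Pi=2\tilde kZ-\tilde k^2-r^{-2}.
\end{equation*}
Equations \eqref{e0}, \eqref{e2} and \eqref{e1} become, respectively,
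\begin{align}\label{n1}
2\dot{\tilde k}&=r^{-2}-3\tilde k^2-2\tilde kU+U^2+\frac{2H}FUV
-\frac{8\pi\mu}F,\\\label{n2}
\dot Z&=-Z^2+kZ-k^2+V^2-\frac{\dot H}HV-\frac{2F}HaU+\frac{8\pi P}H,
\\\label{n3}
\frac{8\pi P}H&=\Pi+\frac{2\alpha h}H(Z-\tilde k)U
+\Big(\frac{2F}H-1\Big)U^2+\frac{2F}HUV.
\end{align}
The right sides of the first two equations are bounded, so
$\tilde k,Z,\Pi$ are Lipschitz across the surface. Their exterior
values give $\Pi(\ell_*)=0$ and $(Z-\tilde k)(\ell_*)=\kappa$.

The estimates below hold almost everywhere as $\ell$ increases to
$\ell_*$. We have $U=(\frac\alpha4+o(1))\dot\mu$, $V=o(1)U$ and
$F/H=1+O(\mu)$. Using $\mu|U|\leq\mu^{1/3}U^2+\mu^{5/3}$ in
Eq.\eqref{n3}, we obtain
\begin{equation}\label{n4}
\Pi+(1+o(1))U^2\leq(8\pi K+o(1))\mu^{4/3}.
\end{equation}
In particular, $U^2=O(|\Pi|+\mu^{4/3})$. Since $k=\tilde k+U$ and
$a=Z-\tilde k-U-V$, Eq.\eqref{n2} reads
\begin{equation*}
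\dot Z=-Z^2+\tilde kZ-\tilde k^2-ZU+O(U^2+\mu|U|+P).
\end{equation*}
Inserting this and Eq.\eqref{n1} in $\dot\Pi=2(Z-\tilde
k)\dot{\tilde k}+2\tilde k\dot Z+2k/r^2$ gives
\begin{align*}
\dot\Pi&=-(Z+\tilde k+2U)\Pi-\frac{8\pi\mu}F(Z-\tilde k)
+O(U^2+\mu|U|+P)\\
&=O(1)\Pi-(8\pi\kappa+o(1))\mu.
\end{align*}
Integration from the surface yields $\Pi=(8\pi\kappa+o(1))I$, where
$I(\ell)=\int_\ell^{\ell_*}\mu\,d\ell$. Equation \eqref{n4} now
becomes
\begin{equation}\label{n5}
\kappa I+\frac{\alpha^2}{128\pi}\dot\mu^2\leq(K+o(1))\mu^{4/3}.
\end{equation}

Let $j=\liminf I/\mu^{4/3}$, so that $0\leq\kappa j\leq K$. For each
$\epsilon>0$, Eq.\eqref{n5} gives $|\dot\mu|\leq
c_\epsilon\mu^{2/3}$ near the surface, with
$c_\epsilon^2=128\pi(K-\kappa j+\epsilon)/\alpha^2$. Hence
\begin{equation*}
\mu^{4/3}\leq\frac43\int_\ell^{\ell_*}\mu^{1/3}|\dot\mu|\,d\ell
\leq\frac43c_\epsilon I,
\end{equation*}
which means $jc_\epsilon\geq\frac34$. Letting
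$\epsilon\rightarrow0$, we find $j^2(K-\kappa
j)\geq9\alpha^2/(2048\pi)$. The left side never exceeds
$4K^3/(27\kappa^2)$. This proves the following result.

\begin{theorem}
Every isotropic star of the model $R+\alpha Q$, in the above weak
sense, satisfies
\begin{equation}\label{bound}
\alpha^2\kappa^2\leq\frac{8192\pi}{243}K^3.
\end{equation}
In particular, if $P/\mu^{4/3}\rightarrow0$ as $\mu\rightarrow0$,
there is no such star for any $\alpha\neq0$.
\end{theorem}

The critical exponent here is $\frac43$ rather than the value
$\frac32$ of \cite{BSM,PS}, and the conclusion is non-existence
rather than a divergence of curvature.

\subsection{Existence of the Seed}

We now show that the exponent $\frac43$ is sharp. Following Lindblom
\cite{Lin}, we use the enthalpy $y=\int_0^PdP/h$ as the independent
variable. An equation of state is then a function $P(y)$, with
\begin{equation}\label{eos}
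h=P_y,\qquad \mu=P_y-P,\qquad
s\equiv\frac{dP}{d\mu}=\frac{P_y}{P_{yy}-P_y}.
\end{equation}
Let $y_c$ be the central value of $y$. We say that the equation of
state has \emph{index} $n>0$ if $P/y^{n+1}$ is smooth and positive on
$[0,y_c]$ and $0<s<1$ on $(0,y_c]$. Then $P$ behaves as
$\mu^{1+1/n}$ at the surface, while the core can be much stiffer.
Theorem 1 excludes $n<3$, so we assume $n\geq3$.

For such an equation of state, GR has a unique solution with the given
central pressure, and it is smooth at the center \cite{RS}. We call it
the TOV solution and assume that its radius is finite.

Introduce the functions
\begin{equation*}
L=\frac1s-1,\qquad N=hL=(\mu-P)_y,\qquad \omega=N(L+4),
\end{equation*}
which are positive for $y>0$, and the variables
\begin{equation*}
\tau=y_c-y,\quad x=r^2=\tau X,\quad z=-\frac{\dot y}r,\quad
\dot r=1-xc,\quad \hat a=\frac ar.
\end{equation*}
With $\mathcal{D}=r\,d/d\ell=Xz\,\tau\,d/d\tau$, Eq.\eqref{G} gives
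\begin{equation}\label{s0}
G_0=6c-5xc^2+2\mathcal{D}c,\qquad G_1=2\dot r\hat a-c(2-xc).
\end{equation}
The field equations \eqref{iso} take the form
\begin{align}\label{s1}
FG_0&=8\pi\mu+\tfrac\alpha2\left[N(\mathcal{D}z+3\dot rz)-N_yxz^2\right],
\\\label{s2}
HG_1&=8\pi P+\alpha z\left(2h\dot r-\tfrac12Nx\hat a\right),
\\\label{s3}
HG_2&=8\pi P+\alpha\left[h(\mathcal{D}z+2\dot rz)-h_yxz^2
+(2h+\tfrac12N)x\hat az\right],
\end{align}
and $\mathcal{H}=0$, after division by $hr$, becomes
\begin{equation}\label{s4}
8\pi(\hat a-z)+\alpha\left[\hat aG_0-z(G_0-2G_1)
-\tfrac14Lz(G_0-3G_1+2G_2)\right]=0.
\end{equation}
Equation \eqref{s2} is linear in $\hat a$ and determines it
algebraically. Substituting Eqs.\eqref{s1}-\eqref{s3} in
Eq.\eqref{s4} and collecting the terms in $\mathcal{D}z$, we have
\begin{equation}\label{s5}
\alpha^2\omega d\,\mathcal{D}z=8\pi(\hat a-z)+\alpha\mathsf{r}_0,\qquad
d=\frac18\Big[\frac zF+\frac{4s}{1+3s}\Big(\frac zH-\frac{\hat a}F\Big)\Big].
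\end{equation}

Here and below, $\mathsf{r}_i$ denotes a rational function of $\alpha$,
the undifferentiated unknowns and the coefficients
\begin{equation}\label{coef}
\tau,\ s;\qquad P,\ h,\ h_y,\ N,\ N_y;\qquad LP,\ Lh,\ Lh_y,\ LN,\ LN_y.
\end{equation}
Its denominator does not vanish for small $\alpha$ near the TOV
solution. The most singular coefficient is $LN_y$, which is $y^{n-3}$
times a smooth function. Thus all the coefficients are continuous on
$[0,y_c]$ when $n\geq3$, and they are smooth when $n=3$. Moreover,
$\omega$ is $y^{n-2}$ times a smooth function and is therefore $C^1$.

The substitution $C=c-\alpha Nz/(4F)$ cancels $\mathcal{D}z$ between
Eqs.\eqref{s0} and \eqref{s1}. We also write $z=\hat a_0+\zeta$, where
\begin{equation*}
\hat a_0(\tau,X,C)=\frac{8\pi P+C(2-\tau XC)}{2(1-\tau XC)}
\end{equation*}
is the value of $\hat a$ at $\alpha=0$. Together with
$x_\tau=2\dot r/z$, this leads to the system
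\begin{align}\label{t1}
\tau X_\tau&=\frac{2(1-\tau XC)}z-X+\alpha\mathsf{r}_1,\\\label{t2}
\tau C_\tau&=\frac{8\pi\mu-6C+5\tau XC^2}{2Xz}+\alpha\mathsf{r}_2,
\\\label{t3}
\alpha^2\omega\,\tau\zeta_\tau&=-\frac{8\pi\zeta}{Xzd}+\alpha\mathsf{r}_3.
\end{align}
In the last equation, the derivative $\tau\,d\hat a_0/d\tau$ has been
eliminated by means of the first two. For $\alpha=0$ we recover the
TOV solution $(X_0,C_0,\zeta=0)$, on which $X_0$, $z_0$ and $\dot r$
are positive throughout $[0,y_c]$.

The small parameter multiplies a derivative, as in Tikhonov's theory
\cite{Tik}, but its coefficient also vanishes at the center and at the
surface. The following estimates deal with both ends.

\begin{lemma}
Let $\|\cdot\|$ be the norm of $C^p[0,\tau_1]$, $p\geq0$, and let
$f\in C^p$.

{\rm(a)} If $\mathsf{M}\in C^p$ is a matrix and $\mathsf{M}(0)$ has
positive eigenvalues, then $\tau\mathbf{u}_\tau+\mathsf{M}\mathbf{u}=f$
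has a unique continuous solution, and
$\|\mathbf{u}\|\leq{\rm const}\,\|f\|$.

{\rm(b)} Let $\Lambda\in C^p$ be positive, and let $\omega\in
C^{\max(p,1)}$ be positive on $[0,\tau_1)$. For small $\varepsilon>0$,
the equation $\varepsilon\omega\tau\zeta_\tau+\Lambda\zeta=f$ has a
unique continuous solution, and $\|\zeta\|\leq{\rm const}\,\|f\|$ with
a constant independent of $\varepsilon$.
\end{lemma}

\noindent\emph{Proof.} (a) For the constant matrix $\mathsf{M}(0)$,
the only continuous solution is
$\int_0^1\theta^{\mathsf{M}(0)-1}f(\theta\tau)\,d\theta$. On
$[0,\delta]$, with the norm $\sum_{i\leq p}\delta^i\sup|f^{(i)}|$, this
operator is bounded uniformly in $\delta$. The norm of multiplication
by $\mathsf{M}-\mathsf{M}(0)$ tends to zero with $\delta$. A Neumann
series therefore solves the equation on a short interval, beyond which
it is a regular linear equation.

(b) The flow $\Phi_\theta$ of $-\tau\omega\,\partial_\tau$ maps
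$[0,\tau_1]$ into itself for $\theta\geq0$. Integration along this flow
shows that the only bounded solution is
\begin{equation*}
\zeta(\tau)=\int_0^\infty\exp\Big(-\int_0^\theta
\Lambda(\Phi_{\varepsilon\theta'}(\tau))\,d\theta'\Big)
f(\Phi_{\varepsilon\theta}(\tau))\,d\theta.
\end{equation*}
By Gronwall's inequality, the first $p$ derivatives of $\Phi_\theta$
grow at most exponentially in $\theta$. The $C^p$ norm of the
integrand is thus at most ${\rm
const}\,(1+\theta)^pe^{(c_1\varepsilon-\min\Lambda)\theta}\|f\|$ for
some constant $c_1$. The estimate follows for
$c_1\varepsilon\leq\frac12\min\Lambda$. \hfill$\square$

\medskip

We put $\mathbf{u}=(X-X_0,C-C_0)$ and separate the linear part of
Eqs.\eqref{t1}-\eqref{t3} at the TOV solution. This gives
\begin{equation}\label{fix}
\tau\mathbf{u}_\tau+\mathsf{M}\mathbf{u}-\mathbf{m}\zeta=\mathcal{N}_1,
\qquad\alpha^2\omega\tau\zeta_\tau+\Lambda\zeta=\mathcal{N}_2,
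\end{equation}
where $\mathsf{M}$ and $\mathbf{m}$ are a fixed matrix and vector
depending on $\tau$. At $\alpha=0$ we have $d=z_0/8$, and at the
center $X_0z_0=2$ and $6C_0=8\pi\mu$. Hence
\begin{equation*}
\Lambda=\frac{64\pi}{X_0z_0^2}>0,\qquad
\mathsf{M}(0)=\begin{pmatrix}1&2/z_0^2(0)\\0&3/2\end{pmatrix}.
\end{equation*}

We work in $C^0[0,y_c]$ in general. We may also work in $C^p$ for any
fixed $p$, either on $[0,y_c/2]$ or, when $n=3$, on $[0,y_c]$. Each of
these spaces is a Banach algebra containing the coefficients
\eqref{coef} and the TOV solution. On the ball
$\|(\mathbf{u},\zeta)\|\leq\delta$, the remainders $\mathcal{N}_i$
therefore have norm $O(|\alpha|+\delta^2)$ and Lipschitz constant
$O(|\alpha|+\delta)$. By Lemma 1, applied first to $\zeta$ and then to
$\mathbf{u}$, the linear part of Eq.\eqref{fix} has an inverse bounded
uniformly for small $\alpha$. The contraction principle gives a unique
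solution in a fixed small ball, and this solution is $O(\alpha)$. By
uniqueness in $C^0$, the solutions found in the different spaces
coincide.

The metric is recovered from $d\ell=d\tau/(rz)$ and $\dot\nu=2r\hat a$.
Taking $p=3$ on $[0,y_c/2]$ shows that the fields are $C^3$ functions
of $r^2$ near the center, with $\xi=1+O(r^2)$. By construction,
$\mathcal{E}_0=\mathcal{E}_1=0$, and $\mathcal{H}$ vanishes when $G_2$
is replaced by $G_2-\mathcal{E}_2/H$. Thus $\mathcal{H}=\dot
w\mathcal{E}_2/(2H)$, and Eq.\eqref{bi} gives $(4kH-\dot
w)\mathcal{E}_2=0$. Since $r(4kH-\dot w)=4H\dot r+\alpha Nxz>0$ for
small $\alpha$, the angular equation holds too.

It remains to check the surface. Equation \eqref{s5} shows that
$\omega\mathcal{D}z$ is bounded. As $L\rightarrow\infty$ there, both
$N\mathcal{D}z$ and $h\mathcal{D}z$ tend to zero. It follows that
$\mu$, $P$ and their first two derivatives tend to zero, and so do
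$G_0,G_1,G_2$. We choose $M=\mathcal{R}(1-\dot r^2)/2$, which is close
to its positive TOV value, and fix the additive constant in $\nu$ by
continuity. Then $G_1=0$ makes $a$ continuous, while $G_0=G_2=0$ makes
$\dot k$ and $\dot a$ continuous. The matching to Schwarzschild is
therefore $C^2$. We have obtained the following dichotomy.

\begin{theorem}
Consider an equation of state of index $n$ whose TOV solution has
finite radius.

{\rm(i)} If $n<3$, there is no isotropic star for any $\alpha\neq0$.

{\rm(ii)} If $n\geq3$, there is $\alpha_0>0$ such that, for
$0<|\alpha|<\alpha_0$, Eq.\eqref{iso} has a global $C^2$ solution with
the same central density, a regular center, a strictly decreasing
density and a Schwarzschild exterior. The functions $X,C,z$ differ
uniformly by $O(\alpha)$ from their TOV values, and the solution is
unique in a fixed neighborhood of those values. For $n=3$, the
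estimate holds in any given $C^p[0,y_c]$ after decreasing $\alpha_0$.
\end{theorem}

\section{Anisotropic Solutions}

We take a seed from Theorem 2 and close the system \eqref{sec} by the
two constraints of Ovalle et al. \cite{Ov2}.

\subsection{Solution I}

The pressure-like constraint is $\Theta^1_1=-P$. Apart from correction
terms, it is the constraint of \cite{NS} with the sign of $\sigma$
reversed. The seed satisfies $J\xi=H+8\pi r^2P$, so Eq.\eqref{sec}
yields
\begin{equation}\label{tI}
t^*=-\frac{8\pi r^2P\,\xi}{H+8\pi r^2P},\qquad
\bar\xi=\xi\,\frac{H+8\pi(1-\sigma)r^2P}{H+8\pi r^2P}.
\end{equation}
The matter variables are
\begin{equation}\label{solI}
\bar\mu=\mu-\frac\sigma{8\pi}\mathcal{O}_0[t^*],\qquad
\bar P_r=(1-\sigma)P,\qquad
\bar P_\bot=P+\frac\sigma{8\pi}\mathcal{O}_2[t^*].
\end{equation}
The deformation is $O(r^2)$ at the center, and $t^*$, $t^{*\prime}$
vanish at the surface. Thus, for $0\leq\sigma\leq1$ and small $\alpha$,
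Eqs.\eqref{tI} and \eqref{solI} define a regular star which solves
Eq.\eqref{fe} everywhere, including at the surface. It has the mass
and radius of the seed.

\subsection{Solution II}

The density-like constraint $\Theta^0_0=\mu$ is the linear equation
$\mathcal{O}_0[t^*]=8\pi\mu$. For small $\alpha$, the coefficient
$F/r-w'/4$ is positive. The integrating factor $\Psi$ is positive for
$r>0$ and behaves as $r$ at the center. The only regular solution is
therefore
\begin{equation}
t^*=\frac{8\pi}{\Psi(r)}\int_0^r\frac{\Psi\mu\,dr}{F/r-w'/4}>0.
\end{equation}
At the surface $J=1/\xi>0$, so $\bar P_r(\mathcal{R})\neq0$ whenever
$\sigma\neq0$. On the other hand, $\dot w$ and $\dot F$ vanish there.
Matching to a vacuum then requires $k$ and $a$ to be continuous, by
Eqs.\eqref{e0} and \eqref{e2}, and Eq.\eqref{e1} forces $\bar
P_r(\mathcal{R})=0$. Hence this constraint gives an exact interior, but
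never an isolated star with these seeds.

\subsection{Physical Properties of Solution I}

Let $v_r^2=d\bar P_r/d\bar\mu$, $v_\bot^2=d\bar P_\bot/d\bar\mu$ and
$\bar\Gamma=(\bar\mu+\bar P_r)v_r^2/\bar P_r$. We call a star
\emph{acceptable} if it meets the criteria used in \cite{NS}
throughout $r<\mathcal{R}$:
\begin{enumerate}
\item $\bar\mu,\bar P_r,\bar P_\bot$ are finite, positive and
decreasing, and $\bar P_\bot>\bar P_r$ away from the center;
\item the null, weak, strong and dominant energy conditions hold;
\item $v_r^2>0$, $v_\bot^2>0$ and $v_r^2+v_\bot^2<1$, which includes
causality and the cracking criterion $|v_\bot^2-v_r^2|<1$ \cite{Abr};
\item $\bar\Gamma>\frac43$ \cite{HH};
\item $M/\mathcal{R}<\frac49$ and the surface redshift is less than $2$
\cite{Buc}.
\end{enumerate}
At the surface, the adiabatic index of the seed tends to $1+1/n$.
Theorem 2 and the fourth criterion thus single out $n=3$, which we now
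assume. We also assume that $s<\frac12$ and that the TOV solution has
$r\nu'\leq\frac43$. From the equation of state alone, define
\begin{equation*}
\lambda=\frac Ph,\qquad\Gamma=\frac s\lambda,\qquad
\Upsilon=\frac34-\frac1\Gamma,
\end{equation*}
and
\begin{equation}\label{sig}
\sigma_*=\inf_{0<y\leq y_c}\min\left\{\frac1{2(1+\lambda)},\
\frac{2\Upsilon}{\lambda(7+40\lambda)}\right\}.
\end{equation}
We take $0<\sigma<\sigma_*$, so that in particular $\Upsilon>0$ for
$y>0$. We first obtain strict estimates at $\alpha=0$ and then extend
them to $\alpha\neq0$.

For the TOV solution, with mass function $m=r(1-\xi)/2$, put
\begin{gather*}
\psi=\frac{r\nu'}2,\qquad q=\frac1{1+r\nu'},\qquad W=1+8\pi r^2P,\qquad
\vartheta=q(1+4\lambda),\\
S=\frac{4\pi r^3h}{m+4\pi r^3P},\qquad Y=S(1+\vartheta).
\end{gather*}
The decreasing density gives $m\geq\frac{4\pi}3r^3\mu$, and hence
$S\leq3/(1+2\lambda)$. Together with our assumptions, this yields
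\begin{equation}\label{rng}
\tfrac37\leq q\leq1,\quad 0\leq\lambda<\tfrac13,\quad
q\leq\vartheta\leq\tfrac73q,\quad 0\leq Y\leq6,\quad W\geq1.
\end{equation}
At the center, $q=W=1$ and $Y=6$. The TOV equations are $\xi=qW$,
$ry'=-\psi$ and $r\xi'=2\xi\psi(1-S)$. They imply
\begin{equation}\label{der}
W_y=WS(1-\vartheta),\qquad q_y=q(Y-2),\qquad\psi_y=-\frac{Y-2}{2q}.
\end{equation}

At $\alpha=0$, Eq.\eqref{tI} reduces to $\bar\xi=(1-\sigma)\xi+\sigma
q$. It interpolates between the seed and the Einstein cluster
\cite{Ein} with the same $\nu$, whose density is
\begin{equation*}
E=\frac{[r(1-q)]'}{8\pi r^2}=\frac{h(1+\vartheta)}{2W}
=\frac{h(1+q)+4qP}{2W}.
\end{equation*}
The temporal field equation and the conservation law of GR give
\begin{equation}\label{gr}
\bar\mu=(1-\sigma)\mu+\sigma E,\qquad
\bar P_\bot=\bar P_r+\tfrac12\sigma\psi E.
\end{equation}
Differentiating with the help of Eq.\eqref{der} and $h_y=h(1+1/s)$, we
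obtain $(\bar P_r)_y=(1-\sigma)h$ and
\begin{equation}\label{AB}
\bar\mu_y=h\Big(\frac{1-\sigma}s+\frac{\sigma A}{2W}\Big),\qquad
(\bar P_\bot)_y=h\Big(1-\sigma-\frac{\sigma B}{2W}\Big),
\end{equation}
where
\begin{align*}
A&=(1+q)(1+1/s)+4q-2\vartheta+Y(2\vartheta-1),\\
4qB&=(1+\vartheta)(Y-2)-(1-q)A.
\end{align*}

We begin with the tangential pressure. The coefficient of $Y$ in $4qB$
is $2-q+\vartheta(2q-1)$, which is positive by Eq.\eqref{rng}. Using
$Y\leq6$ and $1/s>2$, we find
\begin{equation*}
4q(B-2-4\lambda)\leq(1-q)(7-17q-40\lambda q)\leq0.
\end{equation*}
Therefore
\begin{equation}\label{i1}
(\bar P_\bot)_y\geq h\left[1-2\sigma(1+\lambda)\right],
\end{equation}
with equality at the center. The right side is positive for $y>0$. At
the surface, $sB\rightarrow-(1-q^2)/(4q)<0$ and $h/s=\mu_y$ is of exact
order $y^2$. Thus $(\bar P_\bot)_y/y^2$ is positive on all of
$[0,y_c]$.

For causality, we note that
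\begin{equation*}
4q(A+B)=(1+\vartheta)(Y-2)+(5q-1)A.
\end{equation*}
Here the coefficient of $Y$ is positive, since
$2\vartheta-1\geq-\frac17$ and $0<5q-1\leq4$. Using $Y\geq0$ and
$1/s>2$, we have
\begin{equation*}
4q(A+B)\geq35q^2+8q-5-10q\vartheta\geq\tfrac{35}3q^2+8q-5\geq\tfrac47.
\end{equation*}
Equation \eqref{AB} then gives
\begin{equation}\label{i2}
(\bar\mu-\bar P_r-\bar P_\bot)_y\geq(1-\sigma)(1-2s)\mu_y.
\end{equation}

For the adiabatic index, Eqs.\eqref{gr} and \eqref{AB} yield
\begin{equation*}
\frac{\bar\mu+\bar P_r}h\Big(\frac34-\frac1{\bar\Gamma}\Big)
=(1-\sigma)\Upsilon+\frac\sigma{2W}\left[(1+q)\Upsilon
-\lambda\mathcal{C}\right],
\end{equation*}
where $\mathcal{C}=2q+(Y-1)(2\vartheta-1)$. If $2\vartheta\geq1$, then
$\mathcal{C}\leq12q+40\lambda q-5$. If $2\vartheta<1$, then
$\mathcal{C}\leq1$. In both cases $\mathcal{C}\leq q(7+40\lambda)$.
Since $q/W\leq1$ and $1+q\geq2q$, it follows that
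\begin{equation}\label{i3}
\frac{\bar\mu+\bar P_r}h\Big(\frac34-\frac1{\bar\Gamma}\Big)
\geq\frac qW\left[\Upsilon-\frac\sigma2\lambda(7+40\lambda)\right],
\end{equation}
again with equality at the center. The bracket is at least
$\frac72(\sigma_*-\sigma)\lambda$, and $\lambda/y\rightarrow\frac14$ at
the surface.

Equations \eqref{gr} and \eqref{i1}-\eqref{i3} show that, at
$\alpha=0$, the four functions
\begin{equation}\label{four}
\frac{(\bar P_\bot)_y}{y^2},\quad
\frac{(\bar\mu-\bar P_r-\bar P_\bot)_y}{y^2},\quad
\frac1y\Big(\frac34-\frac1{\bar\Gamma}\Big),\quad
\frac{\bar P_\bot-\bar P_r}{\tau y^3}
\end{equation}
have positive lower bounds on $[0,y_c]$.

Now let $\alpha\neq0$ and apply Theorem 2 with $p=4$. The functions
$\xi$, $\nu'/r$ and $t^*/(r^2y^4)$ are $C^4$ in $\tau$ and lie within
$O(\alpha)$ of their values at $\alpha=0$. Also,
$r^{-1}d/dr=(z/\dot r)\,d/d\tau$ is regular at both ends. Equation
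\eqref{solI} therefore shows that $\bar\mu/y^3$ and $\bar P_\bot/y^3$
are within $O(\alpha)$ of their values at $\alpha=0$ in $C^3[0,y_c]$.
For every small $\alpha$, we have $\bar P_\bot=\bar P_r$ at the center
by Eq.\eqref{sec}. We also have $\bar\Gamma=\frac43$ at the surface,
because $\bar\mu$ and $\bar P_r$ vanish to exact orders $y^3$ and
$y^4$. Hence the functions \eqref{four} are continuous and change
uniformly by $O(\alpha)$, so they stay positive.

The matter variables vanish at $y=0$, and $y$ decreases outwards.
Positivity of the functions \eqref{four} and of $(\bar P_r)_y$ thus
gives criteria 1, 3 and 4. It also gives $\bar\mu>\bar P_r+\bar
P_\bot$, which implies criterion 2. At the surface of the TOV solution,
$q=1-2M/\mathcal{R}\geq\frac37$. Thus
$M/\mathcal{R}\leq\frac27+O(\alpha)$, and criterion 5 holds. The same
argument applies after dividing the matter variables by $1+\alpha\mu$.

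Finally, we consider the other values of $\sigma$. For $\sigma<0$,
Eq.\eqref{gr} makes $\bar P_\bot/y^3$ negative at the surface. For
$\sigma\geq1$, the radial pressure is not positive. If the infimum in
Eq.\eqref{sig} is attained at the center and $\sigma_*<\sigma<1$, then
the equality cases of Eqs.\eqref{i1} and \eqref{i3} show that criterion
1 or 4 fails there. All these failures persist for small $\alpha$. We
summarize the analysis as follows.

\begin{theorem}
Consider an equation of state of index $3$ with $s<\frac12$, whose TOV
solution has finite radius and $r\nu'\leq\frac43$. For each
$\sigma\in(0,\sigma_*)$, there is $\alpha_1>0$ such that solution I is
an acceptable star for $0<|\alpha|<\alpha_1$. If the infimum in
Eq.\eqref{sig} is positive and attained at $y_c$, then for each
$\sigma\notin[0,\sigma_*]$ solution I is not acceptable for small
$\alpha$.
\end{theorem}

\subsection{Examples}

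We verify these hypotheses by adding a thin envelope of index $3$ to
the Finch-Skea equation of state \cite{FS}, whose quantities carry the
subscript $0$. In suitable units, with $\varrho=1+r^2$ and
$\mathcal{G}=\varrho\nu'/(4r)$, the Finch-Skea solution is
\begin{equation*}
\xi=\frac1\varrho,\quad 8\pi\mu_0=\frac{2+\varrho}{\varrho^2},\quad
8\pi P_0=\frac{4\mathcal{G}-\varrho}{\varrho^2},\quad
4\varrho\,\mathcal{G}_\varrho=6\mathcal{G}-4\mathcal{G}^2-\varrho.
\end{equation*}
Fix the compactness $\beta\in(0,0.26]$. The surface lies at
$\varrho_s=1/(1-2\beta)\leq\frac{25}{12}$, where
$\mathcal{G}=\varrho_s/4<\frac47$. We have
$(\mathcal{G}-\varrho/4)_\varrho<0$ whenever $\mathcal{G}=\varrho/4$,
and $4\varrho\,\mathcal{G}_\varrho=\frac{104}{49}-\varrho>0$ whenever
$\mathcal{G}=\frac47$. Integrating inwards therefore gives
$\varrho/4<\mathcal{G}<\frac47$ for $1\leq\varrho<\varrho_s$. It
follows that
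\begin{gather*}
\frac19<s_0=\frac{\mathcal{G}(4\mathcal{G}+2)}{4+\varrho}<\frac{24}{49},
\qquad\lambda_0=\frac{4\mathcal{G}-\varrho}{4\mathcal{G}+2}<\frac3{10},\\
r\nu'=\frac{4\mathcal{G}(\varrho-1)}\varrho<\frac{208}{175}<\frac43,
\qquad y_c=\int_1^{\varrho_s}\frac{\mathcal{G}}\varrho\,d\varrho
<\frac47\ln\varrho_s<\frac12.
\end{gather*}
Furthermore, $(4+\varrho)(4\mathcal{G}-\varrho)\leq5(4\mathcal{G}-1)$
and
\begin{equation*}
\mathcal{G}(2\mathcal{G}+1)^2-2(4\mathcal{G}-1)
=(2\mathcal{G}-1)^2(\mathcal{G}+2)\geq0,
\end{equation*}
which together give $\Gamma_0=s_0/\lambda_0\geq\frac85$.

For small $\delta>0$, we keep the same $y_c$ and define
\begin{equation}
P(y)=P_0(\phi(y)),\qquad\phi(y)=\frac{y^4}{(y+\delta)^3}.
\end{equation}
Then $P/y^4$ is smooth and positive. For $y>0$, direct differentiation
gives
\begin{gather*}
0<\phi_y<1,\qquad1-\phi_y\leq\frac{6\delta^2}{(y+\delta)^2},\\
\frac{\phi_{yy}}{\phi_y}=\frac{12\delta^2}{y(y+\delta)(y+4\delta)},\qquad
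\frac{\phi\phi_{yy}}{\phi_y^2}=\frac{12\delta^2}{(y+4\delta)^2}.
\end{gather*}
In particular, $\phi_{yy}/\phi_y\geq3(1-\phi_y)$ when
$y+4\delta\leq\frac23$. With $s_0,\lambda_0,\Gamma_0$ evaluated at
$\phi(y)$, Eq.\eqref{eos} yields
\begin{equation*}
1+\frac1s=\Big(1+\frac1{s_0}\Big)\phi_y+\frac{\phi_{yy}}{\phi_y}>3,
\qquad\lambda=\frac{\lambda_0}{\phi_y}.
\end{equation*}
Thus $0<s<\frac12$. Convexity of $P_0$ and $P$ gives
$\lambda_0\leq\phi\leq y$ and $\lambda\leq y$. Consequently,
\begin{equation}\label{gam}
\frac1\Gamma\leq\frac1{\Gamma_0}+\frac{\lambda_0\phi_{yy}}{\phi_y^2}
\leq\min\Big\{\frac58,9y\Big\}+\frac{12\delta^2}{(y+4\delta)^2}.
\end{equation}

Let $\delta\rightarrow0$. For $y\leq\sqrt\delta$, Eq.\eqref{gam} gives
$\Upsilon/\lambda\geq\frac3{4(y+4\delta)}-9$, which tends uniformly to
infinity. For $y\geq\sqrt\delta$, it gives
$\Upsilon\geq\frac18-12\delta$, while $\lambda\leq\frac3{10}+o(1)$.
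Hence $\liminf\sigma_*\geq1/22.8$. If $\beta$ is small, then so are
$y_c$ and $\lambda$, and the first entry in Eq.\eqref{sig} is the
smaller one. Since $\lambda_y=1-\lambda-1/\Gamma>0$ in this case, the
infimum is attained at the center.

Near the center, the equation of state converges smoothly to $P_0$.
Lemma 1(a) and the contraction argument then give convergence of the
TOV solutions there. Away from the center, the TOV equations are
regular equations in $y$, and $\mu\rightarrow\mu_0$ boundedly and
pointwise for $y>0$. Gronwall's inequality extends the convergence
uniformly up to the surface. Thus, for small $\delta$, the radius is
finite, $r\nu'<\frac43$, and the compactness is close to $\beta$.

The field equations are invariant when all lengths are multiplied by
$\varkappa$, the densities and pressures by $\varkappa^{-2}$, and
$\alpha$ by $\varkappa^2$. The criteria are invariant as well. The
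smallness condition in Theorem 3 is therefore a condition on
$|\alpha|/\mathcal{R}^2$, and we arrive at our last result.

\begin{theorem}
Let $\alpha\neq0$ be arbitrary.

{\rm(i)} For every $\sigma\in(0,\frac1{25}]$ and $\beta\in(0,0.26]$,
the model $R+\alpha Q$ has acceptable decoupled stars of sufficiently
large radius whose compactness is arbitrarily close to $\beta$.

{\rm(ii)} For every $\sigma\in(0,\frac12)$, it has acceptable decoupled
stars of sufficiently small compactness and large radius. For their
equations of state, the optimal endpoint in Theorem 3 is
\begin{equation*}
\sigma_*=\frac{\mu_c+P_c}{2(\mu_c+2P_c)},
\end{equation*}
where $\mu_c$ and $P_c$ are the central density and pressure of the
seed.
\end{theorem}

The range in part (i) contains $M/\mathcal{R}\simeq0.256$, which
corresponds to the values $M=1.58M_\odot$ and $\mathcal{R}=9.1$ km
\cite{Guv} used for 4U 1820-30 in \cite{NS}.

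\section{Conclusions}

This paper has established the existence of viable decoupled stars in
the model $R+\alpha Q$. The field equations are affine in the radial
metric function, so MGD separates them exactly once the correction
terms are deformed too. The main difficulty lies in the isotropic
sector. We have shown that a polytropic envelope can bound a star at
small non-zero coupling precisely when its index satisfies $n\geq3$.
At the critical index, Eq.\eqref{bound} limits the coupling in terms of
the surface gravity.

The pressure-like constraint turns these seeds into anisotropic stars
with a Schwarzschild exterior. For the class in Theorem 3, all the
criteria checked graphically in \cite{NS} have been proved on the
explicit interval $0<\sigma<\sigma_*$. Both signs of $\alpha$ are
allowed, whereas only negative values were found acceptable there. The
density-like constraint leaves a non-zero radial pressure at the
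surface and does not produce an isolated star.

Two limitations should be noted. First, the solutions are exact, but
their existence has been proved for small $|\alpha|/\mathcal{R}^2$, and
we have not computed the threshold. We therefore do not decide whether
the particular pair $\alpha=-0.3$ km$^2$, $\mathcal{R}=9.1$ km is
covered. Second, stability is meant in the sense of the sound-speed and
adiabatic-index criteria, as in \cite{NS,SN}. Stability under
time-dependent perturbations would require an evolution law for
$\Theta_{\rho\eta}$ and is not claimed.

\section*{Appendix A}

Let $a_\rho=u^\beta\nabla_\beta u_\rho$ and
$R_{uu}=R_{\rho\eta}u^\rho u^\eta$. A static fluid satisfies
\begin{equation*}
\nabla_\rho u_\eta=-u_\rho a_\eta,\quad
u^\beta\nabla_\beta a_\rho=a^2u_\rho,\quad
\nabla_\beta a^\beta=R_{uu},\quad R_{\rho\beta}u^\beta=-R_{uu}u_\rho.
\end{equation*}
For $\Sigma_{\rho\eta}=hu_\rho u_\eta$, these relations give
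\begin{align*}
\Box\Sigma_{\rho\eta}&=(\Box h-2ha^2)u_\rho u_\eta-2ha_\rho a_\eta,\\
\nabla_\beta\nabla_\gamma\Sigma^{\beta\gamma}&=a\dot h+hR_{uu},\\
\nabla_\beta\nabla_{(\rho}\Sigma^\beta_{\eta)}&=a_{(\rho}\nabla_{\eta)}h
-ha_\rho a_\eta-h(R_{uu}+a^2)u_\rho u_\eta.
\end{align*}
The part $Pg_{\rho\eta}$ of the EMT contributes
$2PG_{\rho\eta}+(g_{\rho\eta}\Box-\nabla_\rho\nabla_\eta)P$ to the
bracket in Eq.\eqref{fe}. Since $R_{uu}+\frac12R=G_0$, the left side of
that equation equals
\begin{equation*}
HG_{\rho\eta}+\alpha\Big[(g_{\rho\eta}\Box-\nabla_\rho\nabla_\eta)P
+\big(\tfrac12\Box h-hG_0\big)u_\rho u_\eta
+\tfrac12a\dot h\,g_{\rho\eta}-a_{(\rho}\nabla_{\eta)}h\Big].
\end{equation*}
On radial functions, $\Box h=\ddot h+(a+2k)\dot h$. The Hessian of $P$
has the mixed diagonal components $(a\dot P,\ddot P,k\dot P,k\dot P)$.
Taking components gives Eqs.\eqref{e0}-\eqref{e2}.

These expressions differ from those in Appendix A of \cite{NS}. For
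example, the temporal equation contains $\mu''-P''$ rather than
$\mu''+P''$. The sign can be checked by setting $\mu=-P$, for which
$Q=PR$ and the usual term
$(g_{\rho\eta}\Box-\nabla_\rho\nabla_\eta)P$ must survive.

To derive Eq.\eqref{bi}, we use the Bianchi identity $\dot
G_1+a(G_0+G_1)+2k(G_1-G_2)=0$, together with
\begin{equation*}
G_0+G_1=2(ak-k^2-\dot k),\qquad G_0+G_1+2G_2=2(\dot a+a^2+2ak).
\end{equation*}
The left side of Eq.\eqref{bi} then becomes
\begin{equation*}
\dot HG_1-\alpha ahG_0-\dot F(G_0+G_1)
-\tfrac14\dot w(G_0+G_1+2G_2)-8\pi(\dot P+ah).
\end{equation*}
This equals $-\mathcal{H}$, because $\dot H=\dot w+3\dot F$.

\begin{thebibliography}{99}

\bibitem{SF} Sotiriou, T.P. and Faraoni, V.: Rev. Mod. Phys.
\textbf{82}(2010)451.

\bibitem{Ber} Bertolami, O., B\"{o}hmer, C.G., Harko, T. and Lobo,
F.S.N.: Phys. Rev. D \textbf{75}(2007)104016.

\bibitem{Har} Harko, T., Lobo, F.S.N., Nojiri, S. and Odintsov, S.D.:
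Phys. Rev. D \textbf{84}(2011)024020.

\bibitem{Hag} Haghani, Z., Harko, T., Lobo, F.S.N., Sepangi, H.R. and
Shahidi, S.: Phys. Rev. D \textbf{88}(2013)044023, arXiv:1304.5957.

\bibitem{OS} Odintsov, S.D. and S\'{a}ez-G\'{o}mez, D.: Phys. Lett. B
\textbf{725}(2013)437.

\bibitem{Ayu} Ayuso, I., Beltr\'{a}n Jim\'{e}nez, J. and de la
Cruz-Dombriz, \'{A}.: Phys. Rev. D \textbf{91}(2015)104003.

\bibitem{SW1} Sharif, M. and Waseem, A.: Eur. Phys. J. Plus
\textbf{131}(2016)190.

\bibitem{SW2} Sharif, M. and Waseem, A.: \emph{Role of $\sigma
R^2+\gamma R_{\mu\nu}T^{\mu\nu}$ Model on Anisotropic Polytropes},
arXiv:1812.11037.

\bibitem{BSM} Barausse, E., Sotiriou, T.P. and Miller, J.C.: Class.
Quantum Grav. \textbf{25}(2008)062001.

\bibitem{PS} Pani, P. and Sotiriou, T.P.: Phys. Rev. Lett.
\textbf{109}(2012)251102.

\bibitem{Ov} Ovalle, J.: Phys. Rev. D \textbf{95}(2017)104019.

\bibitem{Ov2} Ovalle, J., Casadio, R., da Rocha, R. and Sotomayor, A.:
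Eur. Phys. J. C \textbf{78}(2018)122.

\bibitem{LL} Las Heras, C. and Le\'{o}n, P.: Fortschr. Phys.
\textbf{66}(2018)1800036.

\bibitem{Pra} Pradhan, A., Islam, S., Kumar, A. and Aamir, M.: \emph{A
Closed-Form Master Solution for Gravitational Decoupling of a Unified
Family of Isotropic Stellar Seeds}, arXiv:2609.25110.

\bibitem{NS} Naseer, T. and Sharif, M.: \emph{Study of Decoupled
Anisotropic Solutions in $f(R,T,R_{\rho\eta}T^{\rho\eta})$ Theory},
arXiv:2404.01659.

\bibitem{SN} Sharif, M. and Naseer, T.: \emph{Extended Decoupled
Anisotropic Solutions in
$f(\mathcal{R},\mathcal{T},\mathcal{R}_{\gamma\chi}\mathcal{T}^{\gamma\chi})$
Gravity}, arXiv:2302.04405.

\bibitem{Lin} Lindblom, L.: Astrophys. J. \textbf{398}(1992)569.

\bibitem{RS} Rendall, A.D. and Schmidt, B.G.: Class. Quantum Grav.
\textbf{8}(1991)985.

\bibitem{Tik} Tikhonov, A.N.: Mat. Sbornik \textbf{31}(1952)575.

\bibitem{Abr} Abreu, H., Hern\'{a}ndez, H. and N\'{u}\~{n}ez, L.A.:
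Class. Quantum Grav. \textbf{24}(2007)4631.

\bibitem{HH} Heintzmann, H. and Hillebrandt, W.: Astron. Astrophys.
\textbf{38}(1975)51.

\bibitem{Buc} Buchdahl, H.A.: Phys. Rev. \textbf{116}(1959)1027.

\bibitem{Ein} Einstein, A.: Ann. Math. \textbf{40}(1939)922.

\bibitem{FS} Finch, M.R. and Skea, J.E.F.: Class. Quantum Grav.
\textbf{6}(1989)467.

\bibitem{Guv} G\"{u}ver, T., Wroblewski, P., Camarota, L. and
\"{O}zel, F.: Astrophys. J. \textbf{719}(2010)1807.

\end{thebibliography}

\end{document}
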